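\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Cstar}{C^\ast}
\newcommand{\Cstarl}{\Cstar(\Lambda)}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\core}{\mathcal{F}}
\newcommand{\MCE}{\operatorname{MCE}}
\newcommand{\FE}{\mathrm{FE}}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title[A short proof of simplicity]{A short proof of the simplicity criterion for finitely-aligned $k$-graph $C^\ast$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

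\begin{abstract}
Shotwell proved that the $\Cstar$-algebra of a finitely-aligned $k$-graph is simple exactly when the graph is \emph{cofinal} and has \emph{no local periodicity}. We give a short proof directly from the Cuntz-Krieger relations, assuming no uniqueness theorem, groupoid model, or structure theory for the core.
\end{abstract}

\maketitle

\section{Introduction}

The simplicity problem for $k$-graph $\Cstar$-algebras goes back to Kumjian and Pask \cite{kp}, who found that cofinality and an aperiodicity condition together suffice when the graph is row-finite and has no sources. Robertson and Sims obtained a necessary and sufficient criterion by recasting aperiodicity as \emph{no local periodicity} \cite{rs1}, and then extended it to locally convex row-finite graphs \cite{rs2}. For the finitely-aligned graphs of Raeburn, Sims, and Yeend \cite{rsy}, which may have both sources and infinite receivers, the criterion is a theorem of Shotwell \cite{shotwell}.

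Shotwell derives the aperiodicity condition from no local periodicity in two stages. Graphs without sources are handled by a study of their infinite receivers, and a general graph is reduced to a sourceless graph of possibly smaller rank. Simplicity then comes from the Cuntz-Krieger uniqueness theorem of Farthing, Muhly, and Yeend \cite{fmy}, which is proved with groupoids, and from the work of Sims on saturated hereditary sets \cite{sims}.

The closest proof to ours is that of Lewin and Sims \cite{ls}. They introduce a form of aperiodicity involving only finite paths, deduce it from no local periodicity by a case analysis in which sources and infinite receivers are treated separately, and prove a uniqueness theorem without groupoids. This approach rests on the analysis of the core in \cite[Section 3]{rsy}, where finite sets of paths are enlarged until they give finite-dimensional subalgebras and matrix units are constructed for those subalgebras. A third route is to apply the simplicity theorem of Brown, Clark, Farthing, and Sims \cite{bcfs}. For this one must identify $\Cstarl$ with a groupoid algebra, know that its full and reduced norms agree, and translate effectiveness and minimality into conditions on paths; see \cite{fmy,spielberg,cp,op}.

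The proof given here needs none of this machinery, and it never distinguishes sources or infinite receivers from other vertices. The main saving is Lemma \ref{corelemma}, which replaces the analysis of the core. If an ideal meets the core, we take an element of the intersection whose degree bound is minimal. That element annihilates $s_\lambda$ for every $\lambda$ of non-zero degree within the bound, and one application of the fourth Cuntz-Krieger relation then puts a vertex projection in the ideal. Lowering degrees in the core by compression is a familiar device for Cuntz-Pimsner algebras (compare \cite{katsura,kakariadis}); the point here is that it disposes of the finitely-aligned case in a few lines. The remaining steps are short versions of known arguments, which we credit as they occur. All of them are proved in full, so that only the existence of the universal algebra and textbook facts about $\Cstar$-algebras are assumed.

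Section 2 fixes notation and constructs the boundary-path representation from two lemmas on paths. In Section 3, the same two lemmas lead from no local periodicity to the condition of Lewin and Sims and to the aperiodicity condition. Section 4 contains the lemma on the core and the simplicity theorem.

\section{Preliminaries}

We order $\NN^k$ coordinatewise and write $m \vee n$ for the least upper bound of $m$ and $n$.

\begin{defn}
A \emph{$k$-graph} is a non-empty countable category $\Lambda$ with a functor $d : \Lambda \to \NN^k$ such that, whenever $d(\lambda) = m+n$, there is exactly one factorization $\lambda = \mu\nu$ with $d(\mu) = m$ and $d(\nu) = n$.
\end{defn}

Morphisms are called paths, and objects are identified with the set $\Lambda^0$ of paths of degree $0$, called vertices. The range and source maps are $r$ and $s$. We put $v\Lambda = r^{-1}(v)$, $\Lambda w = s^{-1}(w)$, and $v \Lambda w = v\Lambda \cap \Lambda w$.

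If $\mu = \lambda\alpha$ for some $\alpha$, we write $\lambda \preceq \mu$ and call $\lambda$ a \emph{prefix} of $\mu$ and $\mu$ an \emph{extension} of $\lambda$. Two paths \emph{meet} if they have a common extension, and $\lambda \perp \mu$ means that $\lambda$ and $\mu$ do not meet. The relation $\perp$ passes to extensions. Let $\MCE(\lambda,\mu)$ be the set of common extensions of degree $d(\lambda) \vee d(\mu)$. By unique factorization, $\Lambda$ is cancellative, distinct paths of equal degree do not meet, and each common extension of $\lambda$ and $\mu$ extends exactly one member of $\MCE(\lambda,\mu)$.

\begin{defn}
We call $\Lambda$ \emph{finitely aligned} when all the sets $\MCE(\lambda,\mu)$ are finite. A subset $E$ of $v\Lambda$ is \emph{exhaustive} when each path in $v\Lambda$ meets a member of $E$. The finite exhaustive subsets of $v\Lambda$ form the collection $v\FE(\Lambda)$.
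\end{defn}

From now on $\Lambda$ denotes a finitely-aligned $k$-graph.

\begin{defn}[\cite{rsy}]
Partial isometries $\{s_\lambda : \lambda \in \Lambda\}$ form a \emph{Cuntz-Krieger $\Lambda$-family} when
\begin{enumerate}
\item[(CK1)] the $s_v$, $v \in \Lambda^0$, are pairwise orthogonal projections;
\item[(CK2)] $s_{\lambda\mu} = s_\lambda s_\mu$ for composable $\lambda$ and $\mu$;
\item[(CK3)] $s_\lambda^\ast s_\mu = \sum_{\lambda\alpha = \mu\beta \in \MCE(\lambda,\mu)} s_\alpha s_\beta^\ast$ for any $\lambda$ and $\mu$;
\item[(CK4)] $\prod_{\lambda \in E} (s_v - s_\lambda s_\lambda^\ast) = 0$ whenever $v \in \Lambda^0$ and $E \in v\FE(\Lambda)$.
\end{enumerate}
The algebra $\Cstarl$ is generated by a universal such family $\{s_\lambda\}$.
\end{defn}

Put $p_\lambda = s_\lambda s_\lambda^\ast$. Relation (CK3) gives $s_\lambda^\ast s_\lambda = s_{s(\lambda)}$, gives $s_\lambda^\ast s_\mu = 0$ when $\lambda \perp \mu$, and shows that the elements $s_\mu s_\nu^\ast$ span a dense $\ast$-subalgebra of $\Cstarl$. It also gives
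\begin{equation} \label{nica}
p_\lambda p_\mu = \sum_{\rho \in \MCE(\lambda,\mu)} p_\rho,
\end{equation}
so the $p_\lambda$ commute. Universality provides the strongly continuous \emph{gauge action} $\gamma$ of $\TT^k$, with $\gamma_z(s_\lambda) = z^{d(\lambda)} s_\lambda$.

Ideals are closed and two-sided. A partial isometry at distance less than $1$ from an ideal belongs to that ideal, because its image in the quotient is a partial isometry of norm less than $1$.

\subsection{Boundary Paths}

For $m \in (\NN \cup \{\infty\})^k$, let $\Omega_{k,m}$ be the $k$-graph of pairs $(p,q)$ in $\NN^k$ with $p \leq q \leq m$, where $(p,q)(q,t) = (p,t)$ and $d(p,q) = q-p$. Let $X_\Lambda$ consist of all degree-preserving functors $x : \Omega_{k,m} \to \Lambda$, and write $d(x) = m$, $x(n) = x(n,n)$, and $r(x) = x(0)$. The \emph{prefixes} of $x$ are the paths $\lambda = x(0,n)$ with $n \in \NN^k$ and $n \leq d(x)$; again we write $\lambda \preceq x$.

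An element of $X_\Lambda$ is determined by its prefixes. The sets of prefixes that occur are the non-empty sets $P \subseteq \Lambda$ that are closed under taking prefixes and are directed by $\preceq$. Indeed, if $m$ is the coordinatewise supremum of the degrees in such a set $P$, then $P$ contains exactly one path of each degree $n \leq m$.

For $n \leq d(x)$, the shift $\sigma^n x$ is given by $(\sigma^n x)(p,q) = x(n+p,n+q)$. For $\lambda \in \Lambda r(x)$, let $\lambda x$ be the element whose prefixes are the prefixes of the paths $\lambda\tau$ with $\tau \preceq x$. Then $x \mapsto \lambda x$ is a bijection from $\{x : r(x) = s(\lambda)\}$ onto $\{y : \lambda \preceq y\}$, with inverse $\sigma^{d(\lambda)}$.

\begin{defn}[\cite{fmy}]
An element $x \in X_\Lambda$ is a \emph{boundary path} if, whenever $\lambda \preceq x$ and $E \in s(\lambda)\FE(\Lambda)$, some $\alpha \in E$ satisfies $\lambda\alpha \preceq x$. We write $\partial\Lambda$ for the set of boundary paths and $v\partial\Lambda$ for those with range $v$.
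\end{defn}

Our first lemma is a variant of \cite[Lemma C.5]{rsy} and \cite[Lemma 3.2]{es}.

\begin{lem} \label{coverlemma}
Let $\kappa \in \Lambda$, and let $F \subseteq \Lambda$ be a finite set such that every extension of $\kappa$ meets a member of $F$. Then $\kappa y$ has a prefix in $F$ for every $y \in s(\kappa)\partial\Lambda$.
\end{lem}

\begin{proof}
The set $E = \{\alpha : \kappa\alpha \in \MCE(\kappa,\mu) \text{ for some } \mu \in F\}$ is finite. Given $\eta \in s(\kappa)\Lambda$, some path $\kappa\eta\zeta$ extends a member of $F$. It also extends $\kappa$, so it extends $\kappa\alpha$ for some $\alpha \in E$. Cancelling $\kappa$ shows that $\eta$ meets $\alpha$. Thus $E$ is exhaustive, and $y$ has a prefix $\alpha \in E$. The prefix $\kappa\alpha$ of $\kappa y$ extends a member of $F$.
\end{proof}

Call $D \subseteq \Lambda$ \emph{dense} if every path has an extension in $D$. The second lemma is the usual diagonal construction behind the Baire category theorem.

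\begin{lem} \label{denselemma}
Given $v \in \Lambda^0$ and countably many dense sets, some $x \in v\partial\Lambda$ has a prefix in each of them. In particular, $v\partial\Lambda \neq \emptyset$.
\end{lem}

\begin{proof}
For $\lambda \in \Lambda$ and $E \in s(\lambda)\FE(\Lambda)$, put
\[
D_{\lambda,E} = \{\tau : \tau \perp \lambda, \text{ or } \lambda\alpha \preceq \tau \text{ for some } \alpha \in E\}.
\]
This set is dense, since a path that meets $\lambda$ has an extension $\lambda\eta$, and $\eta$ meets a member of $E$. Add these countably many sets to the given ones and list the result as $D_1, D_2, \ldots$, allowing repetitions. Choose $v \preceq \tau_1 \preceq \tau_2 \preceq \cdots$ with $\tau_j \in D_j$. The prefixes of the $\tau_j$ are the prefixes of an element $x \in X_\Lambda$. If $\lambda \preceq x$, then a prefix of $x$ in $D_{\lambda,E}$ meets $\lambda$, and so extends $\lambda\alpha$ for some $\alpha \in E$. Hence $x \in v\partial\Lambda$.
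\end{proof}

These lemmas yield the standard \emph{boundary-path representation}.

\begin{prop} \label{repprop}
The set $\partial\Lambda$ is invariant under the maps $\sigma^n$ and $x \mapsto \lambda x$. There is a representation $\pi_S$ of $\Cstarl$ on $\ell^2(\partial\Lambda)$ in which $S_\lambda = \pi_S(s_\lambda)$ sends the basis vector $e_x$ to $e_{\lambda x}$ if $r(x) = s(\lambda)$, and to $0$ otherwise. Every $S_\lambda$, and hence every $s_\lambda$, is non-zero.
\end{prop}

\begin{proof}
Invariance under shifts is immediate from the definition. Let $x \in s(\lambda)\partial\Lambda$, $\rho \preceq \lambda x$, and $E \in s(\rho)\FE(\Lambda)$. Write $x = \tau y$ with $\rho \preceq \lambda\tau$. Every extension of $\lambda\tau$ extends $\rho$, and so meets a member of $\rho E$. By Lemma \ref{coverlemma}, $\lambda x = \lambda\tau y$ has a prefix in $\rho E$. Thus $\lambda x \in \partial\Lambda$.

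It follows that the stated formula defines a partial isometry $S_\lambda$ with range $\clsp\{e_x : \lambda \preceq x\}$, and $S_\lambda \neq 0$ by Lemma \ref{denselemma}. Relations (CK1) and (CK2) are clear, and (CK4) holds because each $x \in v\partial\Lambda$ has a prefix in each $E \in v\FE(\Lambda)$. The description of the ranges shows that the projections $S_\lambda S_\lambda^\ast$ satisfy \eqref{nica}. Multiplying that identity by $S_\lambda^\ast$ on the left and $S_\mu$ on the right gives (CK3).
\end{proof}

\section{Aperiodicity Conditions}

\begin{defn}
The \emph{aperiodicity condition} holds when each set $v\partial\Lambda$ contains a path $x$ whose shifts $\sigma^n x$, $n \leq d(x)$, are pairwise distinct.
\end{defn}

\begin{defn}
Let $m \neq n$ in $\NN^k$. We say that $\Lambda$ has \emph{local periodicity $m,n$ at $v$} when every $x \in v\partial\Lambda$ satisfies $m \vee n \leq d(x)$ and $\sigma^m x = \sigma^n x$. If this happens for no choice of $m$, $n$, and $v$, then $\Lambda$ has \emph{no local periodicity} (NLP).
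\end{defn}

\subsection{Separating finite paths}

We begin by translating between shifts and concatenation, as in \cite{rs1,shotwell}.

\begin{lem} \label{translemma}
\mbox{}
\begin{enumerate}
\item If NLP fails, there are $w \in \Lambda^0$ and $\alpha,\beta \in \Lambda w$ with $d(\alpha) \neq d(\beta)$ such that $\alpha y = \beta y$ for all $y \in w\partial\Lambda$.
\item Given distinct $\alpha,\beta \in \Lambda v$, there are $m \neq n$ such that every $x \in v\partial\Lambda$ with $\alpha x = \beta x$ satisfies $m \vee n \leq d(x)$ and $\sigma^m x = \sigma^n x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose there is local periodicity $m,n$ at $v$. As $v\partial\Lambda \neq \emptyset$, there is $\lambda \in v\Lambda$ of degree $m \vee n$. Factor $\lambda = \mu\alpha = \nu\beta$ with $d(\mu) = m$ and $d(\nu) = n$. Then $d(\alpha) \neq d(\beta)$, and $\alpha y = \sigma^m(\lambda y) = \sigma^n(\lambda y) = \beta y$ for all $y \in s(\lambda)\partial\Lambda$.

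(2) If $d(\alpha) = d(\beta)$, no such $x$ exists. Otherwise put $l = d(\alpha) \vee d(\beta)$, $m = l - d(\alpha)$, and $n = l - d(\beta)$. If $\alpha x = \beta x$, this path has degree at least $l$. So $m,n \leq d(x)$, and applying $\sigma^l$ gives $\sigma^m x = \sigma^n x$.
\end{proof}

The conclusion of the next proposition is the aperiodicity of Lewin and Sims, and the proposition is part of \cite[Proposition 3.6]{ls}. The argument we give has an analogue for inverse semigroups; see \cite[Lemma 4.9]{ep} and its use in \cite{starling}.

\begin{prop} \label{lsprop}
Assume NLP. For distinct $\alpha,\beta \in \Lambda v$ there is $\eta \in v\Lambda$ with $\alpha\eta \perp \beta\eta$.
\end{prop}

\begin{proof}
Suppose that $\alpha\eta$ meets $\beta\eta$ for all $\eta \in v\Lambda$. Let $x \in v\partial\Lambda$, let $\tau \preceq x$, and write $x = \tau y$. Every extension $\alpha\tau\zeta$ of $\alpha\tau$ meets $\beta\tau\zeta$, and hence meets $\beta\tau$. Lemma \ref{coverlemma} with $F = \{\beta\tau\}$ gives $\beta\tau \preceq \alpha\tau y = \alpha x$. So every prefix of $\beta x$ is a prefix of $\alpha x$, and by symmetry $\alpha x = \beta x$. Since $x$ was arbitrary, Lemma \ref{translemma}(2) gives local periodicity at $v$, a contradiction.
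\end{proof}

Say that a path $\tau$ \emph{separates} the pair $(\mu,\nu)$ if
\[
\tau \perp \mu, \quad \text{or} \quad \tau \perp \nu, \quad \text{or} \quad \tau = \mu\alpha = \nu\beta \ \text{ with } \alpha \perp \beta.
\]
Every extension of $\tau$ then separates $(\mu,\nu)$ as well, and
\begin{equation} \label{kill}
s_\tau^\ast s_\mu s_\nu^\ast s_\tau = 0;
\end{equation}
in the third case the left side is $s_\alpha^\ast s_\beta$.

\begin{lem} \label{seplemma}
Assume NLP. If $d(\mu) \neq d(\nu)$, the paths that separate $(\mu,\nu)$ form a dense set.
\end{lem}

\begin{proof}
Let $\lambda \in \Lambda$. If $\lambda \perp \mu$ we are done, and otherwise we may extend $\lambda$ so that $\mu \preceq \lambda$. Doing the same for $\nu$, we may assume that $\lambda = \mu\alpha = \nu\beta$. Now $\alpha$ and $\beta$ have the same source and different degrees, so Proposition \ref{lsprop} gives $\eta$ with $\alpha\eta \perp \beta\eta$. The path $\lambda\eta$ separates $(\mu,\nu)$.
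\end{proof}

\subsection{Equivalent conditions}

Section 4 does not depend on this subsection. We include it because the equivalences that occupy most of \cite{shotwell} now take only a few lines. The first implication corresponds to the Baire category argument for groupoids in \cite[Proposition 3.6]{renault}.

\begin{defn}
\emph{Condition B} holds when each set $v\partial\Lambda$ contains a path $x$ for which $\lambda \mapsto \lambda x$ is injective on $\Lambda v$.
\end{defn}

\begin{prop}
NLP, the aperiodicity condition, and Condition B are equivalent.
\end{prop}

\begin{proof}
Assume NLP and fix $v \in \Lambda^0$. By Lemmas \ref{denselemma} and \ref{seplemma}, there is $x \in v\partial\Lambda$ such that each pair of paths of different degrees is separated by a prefix of $x$. Let $m,n \leq d(x)$ be distinct, and let $\tau \preceq x$ separate $\mu = x(0,m)$ and $\nu = x(0,n)$. Any two prefixes of $x$ meet, so $\tau = \mu\alpha = \nu\beta$ with $\alpha \perp \beta$. Since $\alpha \preceq \sigma^m x$ and $\beta \preceq \sigma^n x$, these shifts differ. This proves the aperiodicity condition. That condition implies Condition B by Lemma \ref{translemma}(2), and Condition B implies NLP by Lemma \ref{translemma}(1).
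\end{proof}

\section{Main Result}

\begin{defn}
We call $\Lambda$ \emph{cofinal} when, for all $v \in \Lambda^0$ and all $x \in \partial\Lambda$, some $n \leq d(x)$ satisfies $v\Lambda x(n) \neq \emptyset$.
\end{defn}

\begin{rmk}
This is the condition from \cite{sims} that is used in the proofs of \cite{shotwell}. The definition printed in the arXiv version of \cite{shotwell} quantifies $x$ existentially, which is a misprint: every $k$-graph would satisfy it.
\end{rmk}

In place of saturated hereditary sets, we use the well-known fact that characters of the diagonal subalgebra give boundary paths (see \cite{webster}). Its proof is included.

\begin{prop} \label{cofinalprop}
The graph $\Lambda$ is cofinal if and only if no proper ideal of $\Cstarl$ contains a vertex projection $s_v$.
\end{prop}

\begin{proof}
Let $\Lambda$ be cofinal and let $I$ be a proper ideal. The projections $p_\lambda + I$ are not all zero, so the commutative $\Cstar$-algebra they generate has a character $\chi$. The set $P = \{\lambda : \chi(p_\lambda + I) = 1\}$ is non-empty. It is closed under taking prefixes because $p_{\lambda\alpha} \leq p_\lambda$, and it is directed by \eqref{nica}. So $P$ is the set of prefixes of some $x \in X_\Lambda$. For $\lambda \in P$ and $E \in s(\lambda)\FE(\Lambda)$ we have
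\[
\prod_{\alpha \in E} (p_\lambda - p_{\lambda\alpha}) = s_\lambda \Big( \prod_{\alpha \in E} (s_{s(\lambda)} - p_\alpha) \Big) s_\lambda^\ast = 0,
\]
so $\lambda\alpha \in P$ for some $\alpha \in E$. Thus $x \in \partial\Lambda$. Given $v \in \Lambda^0$, cofinality provides $\lambda \in P$ and $\mu \in v\Lambda s(\lambda)$. Since $p_\lambda = s_\lambda s_\mu^\ast s_v s_\mu s_\lambda^\ast$ is not in $I$, neither is $s_v$.

Conversely, suppose that $v \in \Lambda^0$ and $x \in \partial\Lambda$ satisfy $v\Lambda x(n) = \emptyset$ for all $n \leq d(x)$. Then $S_v S_\mu S_\nu^\ast e_x = 0$ for all $\mu$ and $\nu$, since otherwise $\nu \preceq x$ and $\mu \in v\Lambda s(\nu)$. So the ideal $I$ generated by $s_v$ satisfies $\pi_S(I) e_x = \{0\}$. As $S_{r(x)} e_x = e_x$, this ideal is proper.
\end{proof}

For $n \in \NN^k$, put
\[
\core_n = \clsp\{ s_\mu s_\nu^\ast : d(\mu) = d(\nu) \leq n \}.
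\]
The \emph{core} $\core$ is the closure of the directed union of the $\core_n$. By (CK3), the product of spanning elements with degrees $m$ and $m'$ is a sum of spanning elements with degree $m \vee m'$. Hence each $\core_n$ is a $\Cstar$-subalgebra. Moreover,
\begin{equation} \label{lower}
s_\lambda^\ast \core_n s_\lambda \subseteq \core_{n - d(\lambda)} \qquad \text{whenever } d(\lambda) \leq n.
\end{equation}
To see this, let $d(\mu) = d(\nu) \leq n$. By (CK3), $(s_\lambda^\ast s_\mu)(s_\lambda^\ast s_\nu)^\ast$ is a sum of terms $s_\alpha s_\beta^\ast s_{\beta'} s_{\alpha'}^\ast$ with $d(\beta) = d(\beta')$ and
\[
d(\alpha) = d(\alpha') = (d(\lambda) \vee d(\mu)) - d(\lambda) \leq n - d(\lambda).
\]
Each such term equals $s_\alpha s_{\alpha'}^\ast$ if $\beta = \beta'$, and is zero otherwise.

The next lemma is the injectivity assertion of \cite[Theorem 3.1]{rsy}. It requires neither NLP nor cofinality.

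\begin{lem} \label{corelemma}
An ideal $J$ of $\Cstarl$ with $J \cap \core \neq \{0\}$ contains a vertex projection.
\end{lem}

\begin{proof}
If $J \cap \core_n = \{0\}$ for all $n$, the quotient map by $J$ would be isometric on each $\core_n$, and hence on $\core$. So we may choose $n \in \NN^k$ minimal with $J \cap \core_n \neq \{0\}$. A non-zero element $a$ of this intersection has $a s_v \neq 0$ for some vertex $v$, so we may assume that $a = a s_v$ and $\|a\| = 1$. If $0 \neq d(\nu) \leq n$, then \eqref{lower} and minimality give $s_\nu^\ast a^\ast a s_\nu \in J \cap \core_{n - d(\nu)} = \{0\}$. Therefore
\begin{equation} \label{annihilate}
a s_\nu = 0 \qquad \text{whenever } 0 \neq d(\nu) \leq n.
\end{equation}

Choose a finite linear combination $b$ of the spanning elements of $\core_n$ with $\|a - b\| < 1/2$. After replacing $b$ by $b s_v$, we can write
\[
b = c s_v + \sum_{\nu \in E} b_\nu s_\nu^\ast,
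\]
where $c \in \CC$, $b_\nu \in \Cstarl$, and $E$ is a finite, possibly empty, set of paths $\nu \in v\Lambda$ with $0 \neq d(\nu) \leq n$. Consider the projection $Q = s_v \prod_{\nu \in E} (s_v - p_\nu)$. We have $aQ = a$ by \eqref{annihilate}, and $bQ = cQ$ because $s_\nu^\ast Q = 0$ for $\nu \in E$. Hence $\|a - cQ\| < 1/2$, which forces $Q \neq 0$ and $|c| > 1/2$.

Since $Q \neq 0$, relation (CK4) shows that $E$ is not exhaustive. Take $\tau \in v\Lambda$ with $\tau \perp \nu$ for all $\nu \in E$. Then $b s_\tau = c s_\tau$, so
\[
\| c^{-1} a s_\tau - s_\tau \| = |c|^{-1} \| (a-b) s_\tau \| < 1.
\]
Thus the partial isometry $s_\tau$ lies in $J$, and so does $s_\tau^\ast s_\tau = s_{s(\tau)}$.
\end{proof}

The implication (1) $\Rightarrow$ (2) below is the Cuntz-Krieger uniqueness theorem; its pattern of averaging and compressing goes back to Cuntz \cite{cuntz}. The argument for (3) $\Rightarrow$ (1) is essentially that of Robertson and Sims \cite{rs1}.

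\begin{prop} \label{nlpprop}
These three statements are equivalent.
\begin{enumerate}
\item NLP holds.
\item Each non-zero ideal of $\Cstarl$ contains $s_v$ for some $v \in \Lambda^0$.
\item The representation $\pi_S$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) $\Rightarrow$ (2). Let $I$ be a non-zero ideal, and let $J$ be the closure of the sum of the ideals $\gamma_z(I)$, $z \in \TT^k$. Take a non-zero positive $h \in I$. Its average $\int_{\TT^k} \gamma_z(h)\,dz$ lies in $J$, and is non-zero because the integrand is continuous, positive, and non-zero. The average also lies in $\core$, since averaging fixes $s_\mu s_\nu^\ast$ when $d(\mu) = d(\nu)$ and annihilates it otherwise. By Lemma \ref{corelemma}, $J$ contains some $s_v$.

Let $V = \lsp\{ s_\mu s_\nu^\ast : d(\mu) \neq d(\nu) \}$. We have $\gamma_z(a) - a \in \overline{V}$ when $a$ is any $s_\mu s_\nu^\ast$, and hence for all $a \in \Cstarl$. So $J \subseteq \overline{I + V}$, and there are $a \in I$ and $b \in V$ with $\|s_v - a - b\| < 1$. Starting from $v$ and applying Lemma \ref{seplemma} once for each of the finitely many pairs $(\mu,\nu)$ occurring in $b$, we obtain $\tau \in v\Lambda$ that separates them all. Then $s_\tau^\ast b s_\tau = 0$ by \eqref{kill}, so
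\[
\| s_{s(\tau)} - s_\tau^\ast a s_\tau \| = \| s_\tau^\ast (s_v - a - b) s_\tau \| < 1.
\]
Therefore $s_{s(\tau)} \in I$.

(2) $\Rightarrow$ (3). By Proposition \ref{repprop}, $\ker \pi_S$ contains no vertex projection.

(3) $\Rightarrow$ (1). If NLP fails, Lemma \ref{translemma}(1) gives paths $\alpha$ and $\beta$ of different degrees with $S_\alpha = S_\beta$. But $s_\alpha \neq s_\beta$, because these elements are non-zero and the gauge action multiplies them by different characters of $\TT^k$.
\end{proof}

\begin{thm}[Shotwell]
For an arbitrary finitely-aligned $k$-graph $\Lambda$, the algebra $\Cstarl$ is simple exactly when $\Lambda$ is cofinal and has no local periodicity.
\end{thm}

\begin{proof}
Suppose both conditions hold. A non-zero ideal contains a vertex projection by Proposition \ref{nlpprop}, and so equals $\Cstarl$ by Proposition \ref{cofinalprop}. Conversely, suppose that $\Cstarl$ is simple. Its only proper ideal is $\{0\}$, which contains no $s_v$, so $\Lambda$ is cofinal by Proposition \ref{cofinalprop}. The non-zero representation $\pi_S$ is injective, so $\Lambda$ has no local periodicity by Proposition \ref{nlpprop}.
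\end{proof}

\end{document}
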